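# Needles and Wulff shapes: large quantum droplets in two-dimensional spin-orbit-coupled condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze two-dimensional (2D) quantum droplets (QDs) in a binary condensate with spin-orbit coupling (SOC) and the Lee-Huang-Yang (LHY) term. Anisotropic QDs were previously found in this model numerically, with an anisotropy that decreases as the norm $N$ grows. We prove that, at weak interaction $g$, the anisotropy survives at $N\to\infty$. For pure Rashba SOC of strength $\lambda\ge\sqrt g$, the surface energy is of order $g(g/\lambda^2)^{1/4}\sqrt N$, and a fixed share of the norm lies in a needle of aspect ratio $\lambda/\sqrt g$. For mixed Rashba-Dresselhaus SOC we obtain the exact leading surface energy and the limit shape, which is a disk only if the two couplings are equal. Stable ground states with arbitrarily large norms are shown to exist for all values of the parameters.

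## I. Introduction

Two mechanisms that stabilize 2D self-trapped states of binary condensates are relevant here. The first is SOC, which supports semi-vortices and mixed modes [1]. For small norms and cubic attraction, the existence of semi-vortices and of stable ground states was recently proved in Ref. [2]. The second is the LHY correction, which creates liquid QDs [3,4], now observed in 2D [5]. Without SOC, the existence and stability of 2D QDs were established in Ref. [6].

Li *et al.* [7] combined the two mechanisms. Their simulations produced stable oval QDs, whose anisotropy grows with the SOC strength and decreases with $g$ and $N$. A Dresselhaus term aligns the QDs with a diagonal and makes them rounder. Further numerical profiles were reported in Ref. [8]. We know of no analytical theory of these shapes, and of no existence proof. In particular, the simulations do not decide whether a large QD becomes circular.

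Our first aim is to answer this question for pure Rashba SOC. There the bulk wave vector may point anywhere, and turning it costs little energy [9]. The QD may therefore develop curved textures, walls or vortex arrays, and the usual Wulff construction does not apply (cf. Ref. [10]). Our lower bound covers all such configurations. It adapts the entropies of the eikonal equation [11,12], used for nematic interfaces in Ref. [13], and a div-curl argument of the type developed in Refs. [14,15].

Our second aim is the exact shape under mixed SOC. We derive the surface tension explicitly and prove convergence to its Wulff shape, using ideas from the theory of diffuse interfaces [16].

Section II introduces the model and a trial state. Pure Rashba SOC is treated in Sec. III, mixed SOC in Sec. IV, and existence and stability in Sec. V. Section VI gives conclusions. All results are analytical.

## II. The model

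### A. Equations and surface energy

The system of Ref. [7] for $\phi=(\phi_+,\phi_-)$ is

$$i\phi_t=\Big[-\tfrac12\nabla^2+H_{\rm so}+g(|\phi_+|^2-|\phi_-|^2)\sigma_z+\tfrac{g^2}{4\pi}|\phi|^2\ln|\phi|^2\Big]\phi,\tag{1}$$

where $H_{\rm so}=(\lambda_Dp_x+\lambda_Rp_y)\sigma_x-(\lambda_Rp_x+\lambda_Dp_y)\sigma_y$ and $p=-i\nabla$. We take $g>0$ and $\lambda_R,\lambda_D\ge0$, not both zero.

Put $\phi=e^{-1/4}u$ and multiply the coordinates by $e^{-1/4}$, which preserves the norm $N$. Choose axes $x_1,x_2$ along the diagonals and rotate the spin about $z$. The SOC term becomes $-\lambda(\sigma_1p_1+\beta\sigma_2p_2)$, with

$$\lambda=e^{1/4}(\lambda_R+\lambda_D),\qquad \beta=\frac{|\lambda_R-\lambda_D|}{\lambda_R+\lambda_D},\qquad \delta=1-\beta^2,\qquad \Lambda=\frac{\lambda^2}{g}.$$

Define $n=|u|^2$, $M=(u^\dagger\sigma_1u,\,u^\dagger\sigma_2u)$, $s=u^\dagger\sigma_3u$, and $r=(\sigma_1p_1+\beta\sigma_2p_2-\lambda)u$. Subtracting the bulk part from the energy $E$ leaves the surface energy $F=\sqrt e\,E+(\lambda^2/2+g^2/8\pi)N$:

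$$F=\int\mathcal E,\qquad \mathcal E=\tfrac12|r|^2+\tfrac\delta2|\partial_2u|^2+\tfrac g2s^2+g^2w(n),\qquad w(n)=\frac{n(n\ln n-n+1)}{8\pi}.\tag{2}$$

The function $w\ge0$ vanishes only at $n=0$ and $n=1$. Let $F_N$ be the infimum of $F$ over $H^1$ states of norm $N$. Minimizers are called ground states.

By *the limit* we mean

$$g\to0,\qquad g^2N\to\infty,\qquad \Lambda\ \text{fixed},\tag{3}$$

with no further relation between $g$ and $N$. Weak coupling is the regime of the LHY theory [4], and $g\sqrt N$ measures the QD radius in healing lengths.

Below, $C$ and $c$ are absolute positive constants. The constant hidden in $\lesssim$ may depend on $\Lambda$ and on fixed auxiliary choices. The $L^2$ norm is $\|\cdot\|$. By density, the estimates of Secs. III and IV need only be proved for $u\in C_c^\infty$.

### B. Flat top and spin-density identities

Let $G=\{|n-1|\le0.1,\ |s|\le0.1\}$. Outside $G$ we have $n\le C(w+s^2)$, and inside it $(n-1)^2\le Cw$. Hence, for $g\le1$,

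$$\int_{G^c}n\le\frac{CF}{g^2},\qquad \int|n-1_G|\le \frac{CF}{g^2}+\frac{C\sqrt{NF}}{g}.\tag{4}$$

If $F\lesssim g\sqrt N$, both integrals are $o(N)$ in the limit. Such a state has a flat top, and its components have nearly equal densities, because $\|s\|^2\le 2F/g$.

The Pauli algebra gives

$$d\equiv\partial_1M_1+\beta\partial_2M_2=-2\,\mathrm{Im}\,u^\dagger r,\qquad \omega\equiv\partial_1M_2-\beta\partial_2M_1=2\lambda s+2\,\mathrm{Re}\,u^\dagger\sigma_3r .$$

The vectors $iu$ and $\sigma_3u$ are orthogonal in $\mathbb C^2=\mathbb R^4$, so

$$d^2+(\omega-2\lambda s)^2\le4n|r|^2.\tag{5}$$

Minimizing over $s$ and using $|\partial_2M_1|\le2\sqrt n\,|\partial_2u|$, we obtain

$$\mathcal E\ge\frac{d^2}{8n}+\frac{\omega^2}{8(n+\Lambda)}+\frac{\delta(\partial_2M_1)^2}{8n}+g^2w(n).\tag{6}$$

### C. A trial state

Define the surface tension, in units of $g$, for an edge with normal $\nu$:

$$\gamma(\nu)=\int_0^1\gamma_\rho(\nu)\,d\rho,\qquad \gamma_\rho(\nu)=\sqrt{\frac{w(\rho)}{2\rho}\big[\nu_1^2+\kappa(\rho)\nu_2^2\big]},\qquad \kappa(\rho)=1-\frac{\beta^2\Lambda}{\rho+\Lambda}.\tag{7}$$

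Its Wulff shape is $K=\{x:\ x\cdot\nu\le\gamma(\nu)\text{ for all }\nu\}$. The weighted perimeter $P_\gamma(S)=\oint_{\partial S}\gamma(\nu)$ satisfies $P_\gamma(K)=2|K|$. We claim that, for all $\beta\in[0,1]$, in the limit

$$F_N\le(2+o(1))\,g\sqrt{|K|N}.\tag{8}$$

Use the spin basis in which $\sigma_1=\mathrm{diag}(1,-1)$ and $\sigma_2$ exchanges the components. For $u=e^{i\lambda x_1}(a,if)$ with real $a,f$, we have $s=2af$ and

$$|r|^2=(\partial_1a)^2+(\beta\partial_2a+2\lambda f)^2+(\partial_1f)^2+\beta^2(\partial_2f)^2 .$$

Choose $f=-\beta\lambda\,\partial_2a/[2(\lambda^2+ga^2)]$. If $0\le a\le1$, $|\nabla a|\lesssim g$ and $|\nabla^2a|\lesssim g^2$, then

$$\mathcal E=\tfrac12(\partial_1a)^2+\tfrac12\kappa(a^2)(\partial_2a)^2+g^2w(a^2)+O(g^3).$$

For each $\eta>0$ there is a smooth profile $q(\nu,\xi)\in[0,1]$, equal to 1 for large negative $\xi$ and to 0 for large positive $\xi$, such that for all unit $\nu$

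$$\int\Big[\tfrac12\big(\nu_1^2+\kappa(q^2)\nu_2^2\big)q_\xi^2+w(q^2)\Big]d\xi\le\gamma(\nu)+\eta .$$

To construct it, solve $q_\xi^2=(2w+\eta')/(\nu_1^2+\kappa\nu_2^2+\eta')$ from 1 to 0 with small $\eta'$, extend by constants, and mollify.

Let $K'$ be a smooth convex approximation of $K$. Put $a=q(\nu,g\xi)$, where $\xi$ is the signed distance to $\partial(RK')$ and $\nu$ is the normal at the nearest boundary point. The edge layer has area $O(R/g)$, so the norm is $R^2|K'|+O(R/g)$. We adjust $R$ to make the norm equal to $N$. Then $F\le gR\,[P_\gamma(K')+O(\eta)+o(1)]$. Letting $\eta\to0$ and $K'\to K$ proves (8).

## III. Needle-shaped droplets under pure Rashba SOC

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $\beta=1$ and $\Lambda\ge1$, and let $g$ be small and $g^2N$ large, depending on $\Lambda$. Then*

$$c\,g\Lambda^{-1/4}\sqrt N\le F_N\le g\Lambda^{-1/4}\sqrt N .$$

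*Every state of norm $N$ with $F\le g\Lambda^{-1/4}\sqrt N$, in particular every ground state, has norm at least $cN$ in some rectangle with sides $\Lambda^{1/4}\sqrt N$ and $\Lambda^{-1/4}\sqrt N$. Its rms radius about any point is at least $c\Lambda^{1/4}\sqrt N$.*

A flat-top disk has only the share $O(\Lambda^{-1/4})$ of its norm in such a rectangle. Thus, for large $\Lambda$, the QD stays far from every disk, however large $N$ is.

The upper bound follows from (8), since $|K|\le4\gamma(e_1)\gamma(e_2)\le\Lambda^{-1/2}/(4\pi)$. For the remaining statements, assume $F\le g\Lambda^{-1/4}\sqrt N$.

### A. Gradient estimates

We use the original components $u_\pm$, with $n_\pm=|u_\pm|^2$. Write $M=\rho k$, where $k=(\cos\psi,\sin\psi)$, and let $\perp$ denote rotation by $+90^\circ$. The set $\Omega=\{1/4\le\rho\le3\}$ contains $G$. Since $n\ge\rho$, Eq. (4) gives $|\Omega|\le4N$ and $|\Omega\setminus G|=o(N)$.

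To cut off high densities, put $n_*=g^{-1/3}$ and $\zeta=\zeta_0(n_+/n_*)\zeta_0(n_-/n_*)$. Here $\zeta_0$ is smooth, equal to 1 on $[0,1]$ and to 0 beyond 2. Set $L=\ln(1/g)$ and $\Gamma=g^{-2/5}F$, so that

$$\Gamma/\sqrt g\le g^{1/10}\sqrt N=o(\sqrt N).\tag{9}$$

**Lemma 1.** *We have*

$$\|\nabla\zeta\|^2+\int_{\rho\le4}\zeta^2|\nabla M|^2\lesssim\Gamma,\qquad\int|\nabla\zeta|\lesssim\Gamma/\sqrt g .$$

*On $\{\rho>0\}$ there is a field $y$ with $\operatorname{curl}y=\operatorname{curl}k$ and $\int_\Omega\zeta^2|y|^2\lesssim\Gamma/g$.*

*Proof.* By the definition of $r$,

$$-i(\partial_1\pm i\partial_2)u_\pm=\lambda u_\mp+r_\mp .\tag{10}$$

The square of the left side, in modulus, differs from $|\nabla u_\pm|^2$ by twice a Jacobian. A compactly supported map $v:\mathbb R^2\to\mathbb C$ has degree zero, so $\int f(v)\det\nabla v=0$ for any bounded weight $f$. Take for $f$ the indicator of $n_*<n_\pm<2n_*$. Since $w\ge cn^2$ at large $n$,

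$$\|\nabla\zeta\|^2\lesssim\frac1{n_*}\Big(F+\lambda^2\int_{n>n_*}n\Big)\lesssim g^{-1/3}F .$$

The set $\{n>n_*\}$ has area $\lesssim g^{-4/3}F$. Hence $\int|\nabla\zeta|\lesssim g^{-5/6}F\le\Gamma/\sqrt g$.

Next, $|\nabla M|^2=d^2+\omega^2-2\det\nabla M$, and

$$\frac{\det\nabla M}{1+\rho^2}=\operatorname{curl}\Big[\frac{\ln(1+\rho^2)}{2\rho^2}(M_1\nabla M_2-M_2\nabla M_1)\Big].$$

On the support of $\zeta$, the bracket is $\lesssim L|\nabla M|/\sqrt{1+\rho^2}$. Integration by parts, Young's inequality and (5) give

$$\int\frac{\zeta^2|\nabla M|^2}{1+\rho^2}\lesssim\int\zeta^2(d^2+\omega^2)+L^2\|\nabla\zeta\|^2\lesssim L^2g^{-1/3}F\lesssim\Gamma.$$

Where $\rho>0$, let $\Theta=\arg u_++\arg u_-$ and $\tau=\ln|u_+/u_-|$, so that $\sinh\tau=s/\rho$. Divide the two equations (10) by $u_\pm$, and add the first to the conjugate of the second. This yields

$$\nabla\Theta-\nabla^\perp\tau=2\lambda k\cosh\tau+Y,\qquad|Y|\le2\sqrt n\,|r|/\rho .\tag{11}$$

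Let $\xi=\zeta\chi_1(\rho)$, where the cutoff $\chi_1$ equals 1 on $[1/4,3]$ and is supported in $[1/8,4]$. On the support of $\xi$,

$$|\tau|\lesssim\min(L,|s|),\qquad \cosh\tau-1\lesssim|s|,\qquad |Y|^2\lesssim n_*|r|^2.$$

Multiply (11) by $\nabla^\perp(\xi^2\tau)$ and integrate. The curl-free field $\nabla\Theta$ drops out. Split $\cosh\tau=1+(\cosh\tau-1)$ and integrate the first part by parts, obtaining $-2\lambda\int\xi^2\tau\operatorname{curl}k$. Young's inequality then gives

$$\int\xi^2|\nabla\tau|^2\lesssim L^2\|\nabla\xi\|^2+\int\xi^2\big(\lambda^2s^2+|Y|^2+|\nabla k|^2\big)\lesssim L^4g^{-1/3}F\lesssim\Gamma .$$

Finally, take $y=k-\nabla\Theta/(2\lambda)$. By (11), $|y|\lesssim(|\nabla\tau|+|Y|)/\lambda+|s|$ on $\Omega$, which gives the last bound. ∎

### B. Almost conserved currents

Fix a smooth $\chi(\rho)$, equal to 1 on $[1/2,2]$ and supported in $[1/4,3]$. For a smooth $2\pi$-periodic complex function $b(\psi)$, define

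$$V_b=\zeta^2(Pk+Qk^\perp),\qquad P=-\chi b',\qquad Q=(\chi-\rho\chi')b .$$

**Lemma 2.** *For every bounded Lipschitz function $\Phi$,*

$$\Big|\int\Phi\operatorname{div}V_b\Big|\le\big[m_b+o(\sqrt N)\big]\|\Phi\|_\infty+O\big(\sqrt{\Gamma/g}\big)\|\nabla\Phi\|_{L^2(\Omega)},$$

*where $m_b=C\int_{\Omega\setminus G}\big(|b'(\psi)||d|+|b(\psi)||\omega|\big)$. Moreover,*

$$\int_{\Omega\setminus G}|d|\le CF/g,\qquad\int_{\Omega\setminus G}|\omega|\le C\sqrt\Lambda\,F/g .\tag{12}$$

*Proof.* We have $\operatorname{div}k=k^\perp\!\cdot\nabla\psi$ and $\operatorname{curl}k=-\operatorname{div}k^\perp=k\cdot\nabla\psi$. Also,

$$d=k\cdot\nabla\rho+\rho\operatorname{div}k,\qquad \omega=-k^\perp\!\cdot\nabla\rho+\rho\operatorname{curl}k.$$

The functions $P,Q$ were chosen to satisfy $P+Q_\psi=\rho P_\rho$. Therefore

$$\operatorname{div}(Pk+Qk^\perp)=-\chi'b'\,d+\rho\chi''b\,\omega+U(M)\operatorname{curl}k,$$

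where $U=P_\psi-Q+\rho Q_\rho$ is smooth and vanishes outside $\Omega$.

The first two terms vanish on $G$ and produce $m_b$. In the third, replace $\operatorname{curl}k$ by $\operatorname{curl}y$ and integrate by parts. By Lemma 1, its contribution is

$$\lesssim\|\Phi\|_\infty\Gamma/\sqrt g+\sqrt{\Gamma/g}\,\|\nabla\Phi\|_{L^2(\Omega)}.$$

The term containing $\nabla\zeta^2$ contributes $\lesssim\|\Phi\|_\infty\Gamma/\sqrt g$. Now use (9).

The bounds (12) follow from (5) and the Cauchy-Schwarz inequality, because $\int_{\Omega\setminus G}n\le CF/g^2$ and $\lambda\|s\|\le\sqrt{2\Lambda F}$. ∎

### C. Formation of the needle

Divide the circle of directions into $J=\lceil2\pi\sqrt\Lambda\,\rceil$ sectors of width $\alpha=2\pi/J$, so that $c\le\alpha\sqrt\Lambda\le1$. Let $k_j=(\cos j\alpha,\sin j\alpha)$. Choose a smooth real function $\vartheta$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\vartheta(\cdot-j)^2=1$. Put

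$$b_j(\psi)=\alpha\,\vartheta(\psi/\alpha-j)\,e^{i(\psi/\alpha-j)},\qquad V_j=V_{b_j},$$

with $b_j$ extended periodically.

The field $V_j$ vanishes outside $\Omega_j=\Omega\cap\{|\psi-j\alpha|<\alpha\}$, and each point belongs to at most two of these sets. We have

$$|V_j|\le C,\qquad|k_j\times V_j|\le C\alpha,\qquad\|\nabla V_j\|^2\lesssim\Gamma,\qquad\sum_jm_{b_j}\le CF/g.\tag{13}$$

The last bound follows from (12): the factor $|b_j|\le C\alpha$ compensates $\sqrt\Lambda$.

Consider the correlations $I_j(h)=\mathrm{Im}\int\overline{V_j}(x)\times V_j(x+h)\,dx$. Since $\sum_j\mathrm{Im}(\overline{b_j}b_j')=\alpha$, Eq. (4) gives

$$\sum_jI_j(0)=2\alpha\int\zeta^4\chi(\chi-\rho\chi')=2\alpha N+o(N).$$

Differentiating along $h$ and integrating by parts, we find the div-curl identity

$$\frac{d}{dv}I_j(vh)=-\mathrm{Im}\int\Big[(\operatorname{div}\overline{V_j})(x)\,(h\times V_j)(x+vh)+(h\times\overline{V_j})(x)\,(\operatorname{div}V_j)(x+vh)\Big]dx .$$

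Let $\ell=c_0\Lambda^{1/4}\sqrt N$, and let $B_j$ be the rectangle spanned by $\ell k_j$ and $\alpha\ell k_j^\perp$. For $h\in B_j$, Eq. (13) gives $|h\times V_j|\le C\alpha\ell$. Apply Lemma 2 with translates of $h\times V_j$ as test functions. By (9) and (13),

$$\sum_j\sup_{h\in B_j}|I_j(h)-I_j(0)|\le C\alpha\ell F/g+o(N)\le Cc_0\alpha N+o(N).$$

Fix a small absolute constant $c_0\le1$. The averages of $I_j$ over $B_j$ then add up to at least $\alpha N$.

On the other hand, (13) bounds the integrand of $I_j(h)$ by $C\alpha\,1_{\Omega_j}(x)1_{\Omega_j}(x+h)$. Hence

$$\sum_j\int_{\Omega_j}\frac{|\Omega\cap(x+B_j)|}{|B_j|}\,dx\ge cN .$$

We have $\sum_j|\Omega_j|\le8N$ and $|B_j|=\alpha\ell^2\ge cN$. So some rectangle $B=x+B_j$ satisfies $|\Omega\cap B|\ge cN$, and consequently

$$|G\cap B|\ge cN\ge c|B|.\tag{14}$$

This proves the statement about the rectangle. By (14), at least half of $G\cap B$ lies farther than $c\ell$ from any prescribed point, which gives the bound on the rms radius.

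### D. The lower bound for the energy

Take $b=\cos(\psi-j\alpha)$, with $j$ as in (14). Then $V_b=k_j^\perp$ on $G$, and (12) gives $m_b\le C\sqrt\Lambda F/g$.

Let $\Phi$ rise linearly from 0 to 1 across the infinite strip of width $\alpha\ell$ that contains $B$, and be constant on either side. By (14) and $|\Omega\setminus G|=o(N)$,

$$\Big|\int\Phi\operatorname{div}V_b\Big|=\Big|\int V_b\cdot\nabla\Phi\Big|\ge\frac{cN}{\alpha\ell}\ge c\Lambda^{1/4}\sqrt N .$$

Here $\|\nabla\Phi\|_{L^2(\Omega)}\lesssim1$ and $\sqrt{\Gamma/g}\le g^{-1/5}N^{1/4}=o(\sqrt N)$. By Lemma 2, the left side is at most $C\sqrt\Lambda F/g+o(\sqrt N)$. Thus $F\ge cg\Lambda^{-1/4}\sqrt N$, which completes the proof of Theorem 1. ∎

## IV. The exact shape under mixed Rashba-Dresselhaus SOC

### A. The limit shape

**Theorem 2.** *Take the limit (3) with any $\Lambda>0$ and fixed $\beta<1$. Then*

$$F_N=(2+o(1))\,g\sqrt{|K|N}.$$

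*Any states of norm $N$ with $F=(1+o(1))F_N$, in particular the ground states, satisfy*

$$\min_{x_0}\int|n-1_{x_0+RK}|=o(N),\qquad R=\sqrt{N/|K|}.$$

*The same holds for $\beta\to1$, with $K$ evaluated at $\beta=1$, provided that $\delta/\sqrt g\to\infty$ and $\delta g^2N\to\infty$.*

The long axis of $K$ is the diagonal $x_1$. Its aspect ratio is

$$\mathcal A=\frac{\gamma(e_1)}{\gamma(e_2)}=\frac{\int_0^1\sqrt{\rho\ln\rho-\rho+1}\;d\rho}{\int_0^1\sqrt{(\rho\ln\rho-\rho+1)\,\kappa(\rho)}\;d\rho}.\tag{15}$$

Since $\kappa(0)\le\kappa\le\kappa(1)$,

$$\Big(1-\frac{\beta^2\Lambda}{1+\Lambda}\Big)^{-1/2}\le\mathcal A\le\frac{\lambda_R+\lambda_D}{2\sqrt{\lambda_R\lambda_D}} .$$

Thus $\mathcal A>1$ unless $\lambda_R=\lambda_D$. The ratio increases with $\Lambda$ and approaches the upper bound at $\Lambda\to\infty$.

For $\beta>0$ the shape is not an ellipse. Indeed, expanding $\gamma(1,\nu_2)$ to fourth order shows that an ellipse requires $\langle\kappa^2\rangle=\langle\kappa\rangle^2$, with averaging weight $\sqrt{w/\rho}$. This fails because $\kappa$ is not constant.

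The diagonal orientation and the dependence on $g$, $\lambda$ and $\lambda_D$ agree qualitatively with the simulations of Ref. [7], although those were run outside the regime (3).

### B. Suppression of the transverse spin

We now prove Theorem 2, keeping track of $\delta$ so as to cover both cases. By (8), we may assume $F\lesssim g\sqrt N$.

In the basis of Sec. II C write $u=(A,B)$. Then $M_1=|A|^2-|B|^2$ and $M_2+is=2\bar AB$. Put $m=|M_1|$ and

$$D^2=|(p_1-\lambda)A|^2+|(p_1+\lambda)B|^2+|\partial_2u|^2,\qquad Z=\frac{M_2+is}{\sqrt{1+n}} .$$

We have $D^2\le2|r|^2+3|\partial_2u|^2$, and

$$|\nabla n|+|\nabla M_1|\le C\sqrt n\,D,\qquad|(\partial_1+2i\lambda)Z|\le CD,\qquad0\le n-m\le\sqrt{1+n}\,|Z| .$$

The identity $\int\partial_1(Z^2)=0$ gives $|\int Z^2|\le C\|Z\|\|D\|/\lambda$. Since $|Z|^2=\mathrm{Re}\,Z^2+2(\mathrm{Im}\,Z)^2$, it follows that $\|Z\|^2\le C(\|s\|^2+\|D\|^2/\lambda^2)$. Therefore

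$$\|D\|^2\lesssim\frac{g\sqrt N}{\delta},\qquad\|Z\|^2\lesssim\frac{\sqrt N}{\delta},\qquad\|Z\|\|D\|=o(\sqrt N).\tag{16}$$

Fix $0<\eta<1/4$ and let $\Sigma=\{\eta\le m\le1-\eta\}$. At a point of $\Sigma$, either $n\le1-\eta/2$ and $n\lesssim w(n)$, or $n-m\ge\eta/2$ and $n\lesssim|Z|^2$. Thus

$$|\Sigma|\lesssim\int_\Sigma n\lesssim\sqrt N/g .\tag{17}$$

### C. The sharp lower bound

Choose a length $\ell$ with $1/g\ll\ell\ll\sqrt{\delta N}$. Let

$$K_\rho=\{z:\ z_1^2+z_2^2/\kappa(\rho)\le w(\rho)/2\rho\}$$

be the ellipse with support function $\gamma_\rho$.

**Lemma 3.** *Let the field $z(x,\rho)$ vanish for $\rho\notin[\eta,1-\eta]$ and lie in $K_\rho$ otherwise. Suppose that $|\partial_\rho z|\lesssim1$ and $|\nabla_xz|\lesssim1/\ell$. Then*

$$\int z(x,m)\cdot\nabla m\le(1+\eta)F/g+o(\sqrt N).$$

*Proof.* On $\Sigma\cap\{n>2\}$ we have $|\nabla m|\lesssim|Z|D$. By (16), we may therefore insert a cutoff $\chi_0(n)$, equal to 1 for $n\le2$ and to 0 for $n\ge3$.

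Write $z_2=\beta y_2+y_3$, with $y_2=\beta mz_2/[(m+\Lambda)\kappa(m)]$ and $y_3=\delta z_2/\kappa(m)$. Then

$$mz_1^2+(m+\Lambda)y_2^2+my_3^2/\delta=m(z_1^2+z_2^2/\kappa)\le w(m)/2 .$$

With $\varsigma=\operatorname{sgn}M_1$,

$$z\cdot\nabla m=\varsigma(z_1d-y_2\omega+y_3\partial_2M_1)+\varsigma(y_2\partial_1M_2-\beta z_1\partial_2M_2).$$

By (6), Young's inequality and $n\ge m$, the first group is at most

$$\mathcal E/g-gw(n)+g\,(n/m)\,w(m).$$

On $\Sigma\cap\{n\le3\}$ we have $(n/m)w(m)\le(1+\eta)w(n)+C_\eta(n-m)^2$, because $w(m)$ is bounded away from zero there. So the first group contributes at most $(1+\eta)F/g+O(g\|Z\|^2)$, and $g\|Z\|^2=o(\sqrt N)$.

In the second group, integrate by parts. The coefficients vanish near $M_1=0$, so they are Lipschitz in $(x,M_1,n)$. By (16) and (17), the result is

$$\lesssim\|Z\|\big(\|D\|+|\Sigma|^{1/2}/\ell\big)=o(\sqrt N).\qquad∎$$

By the coarea formula, (16) and (17), some level set $S=\{m>\rho_0\}$ with $\rho_0\in[1/4,3/4]$ has perimeter $\lesssim\sqrt{N/\delta}$. Since $|Z|\ge c$ on $G\setminus S$ and $n\ge1/4$ on $S$, Eqs. (4) and (16) give $\int|n-1_S|=o(N)$.

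Let $\Psi_\ell$ be an even mollifier of width $\ell$, and put $f=\Psi_\ell*1_S$. Then

$$\int|f-1_S|\lesssim\ell\sqrt{N/\delta}=o(N).$$

Take a cutoff $\chi_\eta(\rho)\in[0,1]$, supported in $[\eta,1-\eta]$ and equal to 1 on $[2\eta,1-2\eta]$. Define

$$z(\cdot,\rho)=\chi_\eta(\rho)\,\Psi_\ell*\big[(\nabla\gamma_\rho)(\nabla f)\big],$$

where the bracket is zero if $\nabla f=0$. This field satisfies the hypotheses of Lemma 3, by the convexity of $K_\rho$. Integration by parts gives

$$\int d\rho\,\chi_\eta\int\gamma_\rho(\nabla f)=-\int d\rho\int_S\operatorname{div}z,\qquad\int z(x,m)\cdot\nabla m=-\int d\rho\int_{m>\rho}\operatorname{div}z .$$

The two right sides differ by $\lesssim|\Sigma|/\ell=o(\sqrt N)$. Apply Lemma 3 and then let $\eta\to0$. We obtain

$$\int\gamma(\nabla f)\le F/g+o(\sqrt N).$$

The left side is the average of $P_\gamma(\{f>v\})$ over $0<v<1$. The average area of the symmetric difference between $\{f>v\}$ and $S$ is $\int|f-1_S|=o(N)$. Hence some level set $S'$ of $f$ satisfies

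$$\int|n-1_{S'}|=o(N),\qquad P_\gamma(S')\le F/g+o(\sqrt N).$$

We now use the quantitative Wulff inequality [17]:

$$P_\gamma(S')\ge2\sqrt{|K||S'|}\,(1+c\Delta^2),$$

where $\Delta|S'|$ is the least area of the symmetric difference between $S'$ and a translated dilate of $K$ of the same area. Together with (8), it gives the asymptotics of $F_N$ and forces $\Delta\to0$ for the states in the theorem. The case $\beta\to1$ is included, because $\gamma$ depends continuously on $\beta$, uniformly in unit $\nu$. This proves Theorem 2. ∎

## V. Existence and stability of the droplets

We call the set of ground states *orbitally stable* if every $H^1$ solution of Eq. (1) that conserves $N$ and $E$, and starts sufficiently close to this set, stays close to it.

**Theorem 3.** *(a) For all $g,\lambda>0$ and $\beta\in[0,1]$, there are arbitrarily large $N$ for which ground states exist and form an orbitally stable set.*

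*(b) For fixed $\Lambda>0$ and $\beta<1$, this holds for all sufficiently small $g$ and every $N$ with $g^2N$ sufficiently large.*

*Proof.* Since $2F\ge(\|\nabla u\|-\lambda\sqrt N)^2$, minimizing sequences are bounded in $H^1$. Multiplying states by constants shows that $F_N$ is continuous in $N$. Also $w(n)\ge n/8\pi-Cn^{3/2}$.

Suppose that $F_N<g^2N/8\pi$. Then $\int n^{3/2}$ cannot tend to zero along a minimizing sequence. By Lions' lemma [18], a translated subsequence has a weak limit $u\ne0$, of some norm $N'$. The Brezis-Lieb lemma [19] gives

$$F_N\ge F[u]+F_{N-N'}\ge F_{N'}+F_{N-N'} .$$

A nonzero $H^1$ function cannot have $n\in\{0,1\}$ almost everywhere, so $F[u]>0$. It follows that $F_N>0$ for all $N$.

If, in addition,

$$F_N<F_{N_1}+F_{N_2}\quad\text{whenever }N_1+N_2=N,\quad N_1,N_2>0,\tag{18}$$

then $N'=N$ and the subsequence converges in $H^1$. This gives existence, and stability follows by the Cazenave-Lions argument [20]. It remains to verify these two conditions on $N$.

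(a) The inequality $\int n^{3/2}\le CN\|\nabla u\|$ gives $\liminf_{N\to0}F_N/N\ge g^2/8\pi$. A plane wave cut off to a disk gives $F_N=O(\sqrt N)$ at large $N$. So, for large $N_0$, the ratio $F_N/N$ has a smallest minimum point in $(0,N_0]$, where it is below $g^2/8\pi$. Condition (18) holds at that point. Since $F_N$ is positive and continuous, the point tends to infinity with $N_0$.

(b) Here constants may also depend on $\beta$. The first condition follows from (8).

We have $\|\nabla\sqrt n\|^2\le C\|D\|^2\lesssim F$. Hence some level set $\{n>\rho\}$ with $\rho\in[1/4,1/2]$ has perimeter $\lesssim F/g$, and so area $\lesssim F^2/g^2$. This gives $N\lesssim(F+F^2)/g^2$, that is, $F_N\gtrsim\min(g^2N,\,g\sqrt N)$ for every $N$.

Let $N_2\le N_1$. Stretch a state of norm $N_1$ along $x_2$ by the factor $N/N_1$. Since $\|\partial_2u\|^2\lesssim F$,

$$F_N-F_{N_1}\lesssim F_{N_1}N_2/N_1\lesssim gN_2/\sqrt{N_1}.$$

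This is less than $F_{N_2}$ if $g^2N$ is large and $N_2/N_1$ is below a fixed small number. For larger ratios, (18) follows from Theorem 2 and the strict subadditivity of $\sqrt N$. ∎

## VI. Conclusion

We have proved that the model of Ref. [7] has stable QDs of arbitrarily large norm, and that at weak coupling their anisotropy is not a finite-size effect. Under pure Rashba SOC, no texture can reduce the order $g\Lambda^{-1/4}\sqrt N$ of the surface energy, and the QD contains a needle of aspect ratio $\sqrt\Lambda$. Under mixed SOC, including an admixture as small as $\sqrt g\ll\lambda_D/\lambda_R\ll1$, a large QD takes the Wulff shape of the tension (7), with the aspect ratio (15).

Several questions remain. At exactly $\lambda_D=0$, we have neither the sharp constant nor the full limit shape, our proof of non-circularity needs large $\Lambda$, and existence is shown for an unbounded set of norms rather than for all of them. Interactions with $g\sim1$ are covered only by Theorem 3(a). Finally, we have taken Eq. (1) as given, although SOC can modify the LHY term itself [21].
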